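\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Orb}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bb}{\mathbf b}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Floquet CMV matrices as a dressing orbit]
{Floquet CMV matrices as a Coxeter dressing orbit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Nenciu proved that the Floquet CMV matrices form a Coxeter dressing
orbit of a Poisson Lie loop group, and that the bracket induced on this orbit
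is the Ablowitz--Ladik bracket. We give a short proof. When loops are written
as periodic doubly infinite matrices, the triangular group acts on each factor
of a CMV matrix by affine maps in the variables $\alpha_j/\rho_j$. This fact,
checked on $2\times2$ matrices, determines the orbits, and its derivative
gives the bracket.
\end{abstract}

\maketitle

\section{Introduction}

The periodic defocusing Ablowitz--Ladik (AL) equation \cite{AL},
\begin{equation}\label{AL}
-i\dot\alpha_j=(1-|\alpha_j|^2)(\alpha_{j-1}+\alpha_{j+1})-2\alpha_j,
\qquad \alpha_{j+p}=\alpha_j,
\end{equation}
governs a sequence of points of the unit disk $\mathbb D$. Nenciu and Simon
\cite{N,S} read the $\alpha_j$ as Verblunsky coefficients, and so tied the
equation to CMV matrices. Li and Nenciu \cite{LN} then found the geometric
meaning of its phase space. The Floquet CMV matrices make up one symplectic
leaf of a loop group with a Sklyanin bracket, namely the dressing orbit of a
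Coxeter element of the affine Weyl group, and on this leaf the Sklyanin
bracket is the AL bracket \cite[Theorems 3.6 and 3.8]{LN}. Our purpose is to
prove both statements, in full, by a shorter route.

The proof in \cite{LN} extends the treatment of finite CMV matrices in
\cite{L}; the finite case was obtained independently in \cite{KN}. The two
factors of a Floquet CMV matrix are handled separately. For each, the shape of
a point of the orbit is extracted from unitarity, which for the second factor
is done one Fourier coefficient at a time, and explicit factorizations give
the opposite inclusion. That the product of the two orbits is the orbit of the
product is left to the reader. The brackets of the coordinates are then
computed case by case. Another approach would be to adapt the general
decomposition of Bruhat cells into two-dimensional leaves, due to Soibelman
and Lu (see \cite{Lu}) and carried over to Kac--Moody groups by Pickrell
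\cite[Appendix A]{P}. That requires the structure theory of root subgroups and
an induction along a reduced word.

We use instead one formula. A lower triangular matrix $b$ acts on either
factor by
\[
\zeta_j\longmapsto\frac{b_{j+1,j+1}\,\zeta_j-b_{j+1,j}}{b_{jj}},
\qquad \zeta_j=\frac{\alpha_j}{\sqrt{1-|\alpha_j|^2}} .
\]
Invariance of the set of CMV matrices is then immediate, transitivity amounts
to translating each $\zeta_j$ to $0$, and the bracket is found by
differentiating. No analysis of shapes is needed, and the corner entries
containing the spectral parameter require no separate treatment. The only
substantial result we quote is the Iwasawa decomposition \cite{GW}, which is
already needed to define the dressing action.

The ingredients have well-known sources. Viewing loops as periodic matrices is
standard \cite{MM,PS}. Lemma \ref{orbit} is the loop version of a description
of dressing orbits in \cite{LW}. Up to normalization, $\zeta_j$ is the
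coordinate that Lu \cite{Lu} uses on a two-dimensional leaf, and the
conjugation \eqref{conj} is the usual step in inductions like hers. Moving a
plane rotation past a triangular matrix is a basic operation of numerical
linear algebra \cite{AMRVW}, and the case $\zeta=0$ of our formula appears,
for particular $b$, in \cite{L,LN}. What we add is the observation that the
formula for general $b$ and $\zeta$ carries the whole proof.

Section 2 sets up the loop group and its bracket, and Section 3 proves the two
theorems. Section 4, which is not needed for them, draws the consequences for
\eqref{AL}: the Lax form, a solution formula and Liouville integrability. We
do not treat the angle variables or the theta function formulas of
\cite[Sections 4--6]{LN}.

\section{Preliminaries}

This section recalls the objects of \cite{LN}, rewrites them as doubly
infinite matrices, and describes the dressing orbit of a unitary loop.

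Let $p\ge2$ be even. Extend $(\alpha_0,\dots,\alpha_{p-1})\in\mathbb D^p$
periodically, and put
\[
\rho_j=\sqrt{1-|\alpha_j|^2},\qquad
\theta_j=\begin{pmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix}.
\]
Each $\theta_j$ is unitary with determinant $-1$. The \emph{Floquet CMV
matrix} is the loop $\E(h)=g^eg^o(h)$, $|h|=1$, where
$g^e=\operatorname{diag}(\theta_0,\theta_2,\dots,\theta_{p-2})$ and
\[
g^o(h)=\begin{pmatrix}
-\alpha_{p-1}&0&\rho_{p-1}h\\
0&\operatorname{diag}(\theta_1,\theta_3,\dots,\theta_{p-3})&0\\
\rho_{p-1}h^{-1}&0&\bar\alpha_{p-1}
\end{pmatrix}.
\]
Write $\T^e$, $\T^o$ and $\C=\T^e\T^o$ for the sets of all $g^e$, $g^o$ and
$\E$, and write $x^e$, $x^o$ and $x_f=x^ex^o$ for their members with all
$\alpha_j=0$. The \emph{AL bracket} on $\mathbb D^p$ is
\begin{equation}\label{ALb}
\{f_1,f_2\}_{AL}=2i\sum_{j=0}^{p-1}\rho_j^2
\left(\frac{\partial f_1}{\partial\alpha_j}
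\frac{\partial f_2}{\partial\bar\alpha_j}
-\frac{\partial f_1}{\partial\bar\alpha_j}
\frac{\partial f_2}{\partial\alpha_j}\right).
\end{equation}

Fix a symmetric submultiplicative weight $w$ on $\mathbb Z$ that grows faster
than every power of $|n|$ and satisfies $w(n)^{1/n}\to1$. Let $\fg$ be the
Banach algebra of $p\times p$ matrix loops $X(h)=\sum\hat X(n)h^n$ with
$\sum\|\hat X(n)\|w(n)<\infty$, and let $G$ be its group of invertible
elements, regarded as a real Lie group. Let $K$ be the subgroup of unitary
loops. Let $B$ be the subgroup of those $b$ for which $b^{\pm1}$ extend
analytically to $|h|<1$ and $b(0)$ is lower triangular with positive diagonal.
These are the groups $\tilde G^{\mathbb R}_w$, $\tilde K_w$, $\tilde B_w$ of
\cite{LN}. The paths $b(sh)$, $0\le s\le1$, show that $B$ is connected.

The \emph{Iwasawa decomposition} \cite{GW} states that multiplication
$K\times B\to G$ is a diffeomorphism. We write $g=\bk(g)\bb(g)^{-1}$ with
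$\bk(g)\in K$ and $\bb(g)\in B$, and we let $\Pi_\fk$, $\Pi_\fb$ be the
projections for the corresponding splitting $\fg=\fk\oplus\fb$. The
\emph{dressing orbit} $\Orb_x$ of $x\in G$ consists of the points
\[
\Phi_g(x)=\bk(g)^{-1}\,x\,\bk(x^{-1}gx),
\]
with $g$ in the identity component of $G$.

We identify a loop $X$ with the matrix of multiplication by $X$ on
$L^2(S^1,\mathbb C^p)$ in the basis $e_{j+mp}=h^me_j$, that is,
\[
X_{j+mp,\,k+np}=\hat X(m-n)_{jk},\qquad 0\le j,k<p,\quad m,n\in\mathbb Z .
\]
This respects products and adjoints. From now on entries refer to this
periodic doubly infinite matrix, and $E_{jk}$ denotes the matrix with ones at
the places $(j+mp,k+mp)$, $m\in\mathbb Z$, and zeros elsewhere. The
definitions now read as follows.
\begin{itemize}
\item An element $b$ of $G$ lies in $B$ if and only if $b$ and $b^{-1}$ are
lower triangular with positive diagonal. The algebra $\fb$ consists of the
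lower triangular elements of $\fg$ with real diagonal, and $\fk$ of the
skew-Hermitian elements.
\item Both $g^e$ and $g^o$ are block diagonal, with $\theta_j$ in rows and
columns $j,j+1$. Here $j$ runs over the even integers for $g^e$ and over the
odd integers for $g^o$.
\item Let $s_j$ be the permutation that exchanges $j+mp$ and $j+1+mp$ for all
$m$. Then $s_0,\dots,s_{p-1}$ are the simple reflections of the affine Weyl
group, and $x_f=(s_0s_2\cdots s_{p-2})(s_1s_3\cdots s_{p-1})$ is a Coxeter
element.
\end{itemize}

To define the Poisson structure, put
\[
\tau(X)=\oint\operatorname{tr}X(h)\,\frac{dh}{2\pi ih}=\sum_{j=0}^{p-1}X_{jj},
\qquad (X,Y)=\Im\tau(XY).
\]
The pairing is nondegenerate and invariant under conjugation. It vanishes on
$\fk\times\fk$ and on $\fb\times\fb$, so $J=\Pi_\fk-\Pi_\fb$ is
skew-symmetric. As in \cite{LN}, we consider smooth real functions $\varphi$
that have a gradient $D\varphi(g)\in\fg$, defined by
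$d\varphi_g(Xg)=(D\varphi(g),X)$, and we set
$D'\varphi(g)=g^{-1}D\varphi(g)g$. For example, $\varphi(g)=(A,g)$ has
$D\varphi(g)=gA$, so the gradient at a given point can be any element of
$\fg$. The \emph{Sklyanin bracket} \cite{STS} is
\begin{equation}\label{Sk}
\{\varphi,\psi\}=\tfrac12(JD'\varphi,D'\psi)-\tfrac12(JD\varphi,D\psi).
\end{equation}
Substituting $J=2\Pi_\fk-1$ gives $\{\varphi,\psi\}(g)=d\psi_g(V_\xi(g))$,
where $\xi=D\varphi(g)$ and
\begin{equation}\label{V}
V_\xi(g)=g\,\Pi_\fk(g^{-1}\xi g)-(\Pi_\fk\xi)\,g .
\end{equation}
Thus the Hamiltonian vectors at $g$ are the $V_\xi(g)$ with $\xi\in\fg$. The
\emph{symplectic leaf} through $x$ is the set of points that can be reached
from $x$ along curves $\dot y=V_{\xi(t)}(y)$, with $\xi(t)$ piecewise
continuous.

For the product structure on $G\times G$, a function with partial gradients
$\xi_1,\xi_2$ at $(x,y)$ has the Hamiltonian vector
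$(V_{\xi_1}(x),V_{\xi_2}(y))$. Hence the leaves of $G\times G$ are the
products of leaves. The multiplication $m\colon G\times G\to G$ is a Poisson
map, because $\varphi\circ m$ has partial gradients $\xi=D\varphi(xy)$ and
$x^{-1}\xi x$, and \eqref{V} gives
\[
V_\xi(x)\,y+x\,V_{x^{-1}\xi x}(y)=V_\xi(xy).
\]

\begin{lemma}\label{orbit}
Let $x\in K$. Then $\Orb_x=\bk(Bx)=K\cap BxB$, and this set is the symplectic
leaf through $x$. Moreover,
\begin{equation}\label{gen}
V_\xi(x)=\frac{d}{dt}\Big|_{t=0}\bk(e^{t\eta}x),\qquad \eta=\Pi_\fb\xi .
\end{equation}
\end{lemma}

\begin{proof}
Since $\bk(ug)=u\,\bk(g)$ for $u\in K$, we have
$\Phi_g(x)=\bk(\bb(g)^{-1}x)$. As $B$ lies in the identity component,
$\Orb_x=\bk(Bx)$. A unitary $u$ equals $\bk(bx)$ exactly when $u\in bxB$, so
$\bk(Bx)=K\cap BxB$.

Given $\xi(t)$, let $\eta=\Pi_\fb\xi$ and let $b(t)\in B$ solve
$\dot b=\eta b$, $b(0)=I$. Write $bx=ya$ with $y\in K$ and $a\in B$.
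Differentiation gives $y^{-1}\eta y=y^{-1}\dot y+\dot aa^{-1}$, whence
\[
\dot y=y\,\Pi_\fk(y^{-1}\eta y)=V_\eta(y)=V_\xi(y).
\]
The last step holds because \eqref{V} vanishes when $g\in K$ and $\xi\in\fk$.
This proves \eqref{gen}. By uniqueness for differential equations, the curves
that define the leaf are exactly the curves $\bk(b(t)x)$, with $b(t)$ a
piecewise $C^1$ path in $B$ starting at $I$. Since $B$ is connected, the leaf
is $\bk(Bx)$.
\end{proof}

Let $N$ be $K$, or an orbit in $K$ that is an embedded submanifold. By
\eqref{gen} the Hamiltonian vectors are tangent to $N$. So on $N$ the bracket
$\{\varphi,\psi\}$ depends on $\psi$ only through $d(\psi|_N)$, and by
skew-symmetry the same holds for $\varphi$. In other words, $N$ is a Poisson
submanifold.

\section{Dressing orbits and the Ablowitz--Ladik bracket}

We first compute the action of $B$ on one factor of a Floquet CMV matrix, and
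then deduce both theorems from the result.

Let $\T$ be either $\T^e$ or $\T^o$, and let $S$ be the set of even or odd
integers accordingly. The substitution $\zeta_j=\alpha_j/\rho_j$ is a
diffeomorphism of $\mathbb D$ onto $\mathbb C$. Write $g(\zeta)$ for the
element of $\T$ with coordinates $\zeta=(\zeta_j)_{j\in S}$.

\begin{lemma}\label{key}
If $b\in B$, then $b\,g(\zeta)\in g(\zeta')B$, where
\begin{equation}\label{affine}
\zeta_j'=\frac{b_{j+1,j+1}\,\zeta_j-b_{j+1,j}}{b_{jj}},\qquad j\in S .
\end{equation}
\end{lemma}

\begin{proof}
Cut $\mathbb Z$ into the pairs $\{j,j+1\}$, $j\in S$. The element
$g(\zeta')^{-1}b\,g(\zeta)$ of $G$ and its inverse are block lower triangular.
Their diagonal blocks are $\gamma_j=(\theta_j')^{-1}\beta_j\theta_j$ and
$\gamma_j^{-1}$, where $\beta_j$ and $\theta_j'$ are the diagonal blocks of
$b$ and $g(\zeta')$. So it suffices to show that $\gamma_j$ is lower
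triangular with positive diagonal. The second column of $\theta_j$ is
$\rho_j(1,-\zeta_j)^T$, and
\[
\begin{pmatrix}b_{jj}&0\\ b_{j+1,j}&b_{j+1,j+1}\end{pmatrix}
\begin{pmatrix}1\\-\zeta_j\end{pmatrix}
=b_{jj}\begin{pmatrix}1\\-\zeta_j'\end{pmatrix}
\]
is a positive multiple of the second column of $\theta_j'$. Hence the second
column of $\gamma_j$ is a positive multiple of $(0,1)^T$. The other diagonal
entry is positive because $\det\gamma_j=\det\beta_j>0$.
\end{proof}

In particular, any $\zeta$ can be moved to $0$:
\begin{equation}\label{kill}
n(\zeta)\,g(\zeta)\in g(0)B,\qquad\text{where}\quad
n(\zeta)=I+\sum_{j\in S,\ 0\le j<p}\zeta_jE_{j+1,j}.
\end{equation}
Here $n(\zeta)$ belongs to $B$, its inverse being $n(-\zeta)$.

\begin{theorem}[{\cite[Theorem 3.6]{LN}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] $\Orb_{x^e}=K\cap Bx^eB=\T^e$.
\item[(b)] $\Orb_{x^o}=K\cap Bx^oB=\T^o$.
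\item[(c)] $\Orb_{x_f}=K\cap Bx_fB=\C$, so the Floquet CMV matrices form a
Coxeter dressing orbit and a symplectic leaf. The set
$\Orb_{x^e}\times\Orb_{x^o}$ is a symplectic leaf of $K\times K$, and $m$ maps
it onto $\C$ by a Poisson diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The first equality in each part is Lemma \ref{orbit}.

(a), (b) Lemma \ref{key} gives $\bk(Bg(0))\subset\T$, and \eqref{kill} gives
$\T\subset K\cap Bg(0)B$.

(c) Two applications of Lemma \ref{key} give
$B\T^e\T^o\subset\T^eB\T^o\subset\T^e\T^oB$, so $\bk(Bx_f)\subset\C$.
Conversely, let $\E=g^eg^o\in\C$. By \eqref{kill} there is $n^e\in B$ with
$n^eg^e\in x^eB$. Lemma \ref{key} then gives $n^e\E\in x^e\tilde g^oB$ for
some $\tilde g^o\in\T^o$, say with coordinates $\tilde\zeta$. By \eqref{kill}
again, $n^o=n(\tilde\zeta)$ satisfies $n^o\tilde g^o\in x^oB$. Since the
involution $x^e$ exchanges $2k$ and $2k+1$,
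\begin{equation}\label{conj}
x^e(n^o)^{\pm1}x^e=I\pm\sum_{j\text{ odd},\ 0<j<p}\tilde\zeta_jE_{j+2,\,j-1}.
\end{equation}
Thus $x^en^ox^e\in B$, and
\[
(x^en^ox^e)\,n^e\,\E\in x^en^o\tilde g^oB=x^ex^oB .
\]
Hence $\E\in K\cap Bx_fB$, and $\Orb_{x_f}=\C$.

For even $j$, multiplying out $g^eg^o$ gives
\[
\E_{j,j+2}=\rho_j\rho_{j+1},\qquad
\E_{j+1,j+2}=-\alpha_j\rho_{j+1},\qquad
\E_{j,j+1}=\rho_j\bar\alpha_{j+1},
\]
so that $\zeta_j=-\E_{j+1,j+2}/\E_{j,j+2}$ and
$\bar\zeta_{j+1}=\E_{j,j+1}/\E_{j,j+2}$. These ratios define a smooth left
inverse of the map $\alpha\mapsto\E$ on a neighborhood of $\C$ in $G$, so this
map is an embedding. The sets $\T^e$ and $\T^o$ are embedded as well, since
their coordinates $\bar\alpha_j$ are matrix entries. Therefore
$m\colon\T^e\times\T^o\to\C$ is a diffeomorphism. By Section 2, its domain is
a leaf, being a product of leaves, and it is Poisson, being the restriction of
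a Poisson map to Poisson submanifolds.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{LN}}]\label{bracket}
The map $\alpha\mapsto\E$ is a Poisson embedding of $\mathbb D^p$, with the
bracket \eqref{ALb}, into $G$, with the bracket \eqref{Sk}.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(c), it suffices to show that the bracket induced on $\T$
is the part of \eqref{ALb} with $j\in S$. We compare the Hamiltonian vector
fields of the functions $\Im(c\bar\alpha_j)$, with $c\in\mathbb C$ and
$j\in S$; these functions include a system of coordinates.

For \eqref{ALb}, the field is $\dot\alpha_j=-c\rho_j^2$, the other coordinates
being fixed. Then
$\dot\rho_j=-\Re(\bar\alpha_j\dot\alpha_j)/\rho_j=\rho_j\Re(c\bar\alpha_j)$,
and so
\begin{equation}\label{field}
\dot\zeta_j=-\Re(c\bar\alpha_j)\,\zeta_j-c\rho_j .
\end{equation}

For \eqref{Sk}, extend the function to $G$ as
$\varphi(g)=\Im(c\,g_{jj})=(cE_{jj},g)$. At $g\in\T$,
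\[
D\varphi=c\,gE_{jj}=c\bar\alpha_jE_{jj}+c\rho_jE_{j+1,j},\qquad
\eta=\Pi_\fb D\varphi=\Re(c\bar\alpha_j)E_{jj}+c\rho_jE_{j+1,j}.
\]
By \eqref{gen}, the field is the derivative at $t=0$ of \eqref{affine} with
$b=e^{t\eta}$:
\[
\dot\zeta_k=(\eta_{k+1,k+1}-\eta_{kk})\,\zeta_k-\eta_{k+1,k},\qquad k\in S .
\]
This is \eqref{field} when $k\equiv j\pmod p$, and it is zero otherwise.
\end{proof}

\begin{remark}
(a) The bracket \eqref{ALb} is nondegenerate. So $\T^e$, $\T^o$ and $\C$ are
symplectic manifolds, and their tangent spaces consist exactly of the
Hamiltonian vectors.

(b) Lemma \ref{key} and \eqref{kill} hold, with the same proof, when
$S=j+p\mathbb Z$ and the remaining diagonal entries of $g(\zeta)$ are $1$.
Hence $\Orb_{s_j}$ is the disk of matrices with one block $\theta_j$ per
period, and $\C$ is a product of $p$ two-dimensional orbits, as stated in
\cite[Remark 3.7]{LN}.
\end{remark}

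\section{Hamiltonian flows and factorization problems}

We end by applying Section 3 to equation \eqref{AL}. For $c\in\mathbb C$,
$l\in\mathbb Z$ and $n\ge1$, consider
\begin{equation}\label{central}
\varphi(g)=\tfrac1n\Im\tau(c\,h^lg^n),\qquad\text{for which}\quad
D\varphi(g)=D'\varphi(g)=c\,h^lg^n .
\end{equation}
Any two such functions Poisson commute, by \eqref{Sk}. Their restrictions to
$\C$ include the real and imaginary parts of $K_n=\tau(\E^n)/n$. In
particular, $\Re K_1=-\Re\sum_j\alpha_j\bar\alpha_{j+1}$ generates
$\dot\alpha_j=i\rho_j^2(\alpha_{j-1}+\alpha_{j+1})$, and this equation holds
if and only if $e^{-2it}\alpha_j$ solves \eqref{AL}.

Combined with Lemma \ref{key}, the standard factorization method (see
\cite{STS} and \cite[Proposition 3.9]{LN}) expresses the solutions through two
diagonals of the triangular factors.

\begin{corollary}
Let $\varphi$ be as in \eqref{central}. The flow of $\varphi(\E)$ under the AL
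bracket is given by $\dot\E=[\E,\Pi_\fk D\varphi(\E)]$. For initial data
$\E_0=g^eg^o$, factor
\[
e^{tD\varphi(g^eg^o)}=k_1b_1,\qquad e^{tD\varphi(g^og^e)}=k_2b_2,\qquad
k_i(t)\in K,\quad b_i(t)\in B .
\]
Then $\zeta_j(t)$ is obtained from $\zeta_j(0)$ by \eqref{affine}, with
$b=b_1(t)$ for even $j$ and $b=b_2(t)$ for odd $j$.
\end{corollary}

\begin{proof}
The Lax equation follows from Theorem \ref{bracket} and \eqref{V}. Since
$k_1b_1$ commutes with $\E_0$, the curve $y=k_1^{-1}\E_0k_1$ equals
$b_1\E_0b_1^{-1}$, so $y=\bk(b_1\E_0)$. Differentiating the first
factorization gives $k_1^{-1}\dot k_1=\Pi_\fk D\varphi(y)$, so $y$ solves the
Lax equation. Finally, $k_1b_1g^e=g^ek_2b_2$ shows that
$b_1g^e=\bk(b_1g^e)\,b_2$. Hence $y=\bk(b_1g^e)\,\bk(b_2g^o)$, and Lemma
\ref{key} applies to each factor.
\end{proof}

We also recover the Liouville integrability of \eqref{AL}, known from
\cite{N,S}.

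\begin{corollary}
The $p$ functions $P=\rho_0\cdots\rho_{p-1}$, $\Re K_n$ $(1\le n\le p/2)$ and
$\Im K_n$ $(1\le n<p/2)$ Poisson commute, and they are independent on an open
dense subset of $\mathbb D^p$.
\end{corollary}

\begin{proof}
An entry of $\E^n=g^eg^o\cdots g^eg^o$ is a sum over walks of $2n$ steps on
$\mathbb Z$. A walk initially heads right from an even site and left from an
odd site. At each step it either advances, with weight $\rho_k$ on the edge
$\{k,k+1\}$, or stays in place and turns round. A turn at $k$ has weight
$\bar\alpha_k$ if the walk was heading right, and $-\alpha_{k-1}$ otherwise.
Thus
\[
\tau(h\E^{p/2})=\sum_{j=0}^{p-1}(\E^{p/2})_{j,j+p}=\frac p2\,P .
\]
So $P$ too is the restriction of a function \eqref{central}, and Theorem
\ref{bracket} gives the commutativity.

A closed walk turns an even, nonzero number of times. If it turns twice, it
goes once round an interval $[j+1,j+n]$, starting from any of its $n$ sites.
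Hence
\[
K_n=-Q_n+O(|\alpha|^4),\qquad P=1-\tfrac12Q_0+O(|\alpha|^4),\qquad
Q_n=\sum_{j=0}^{p-1}\alpha_j\bar\alpha_{j+n}.
\]
Writing $\alpha_j=\sum_{r=0}^{p-1}a_re^{2\pi ijr/p}$ gives
$Q_n=p\sum_r|a_r|^2e^{-2\pi irn/p}$. The quadratic parts of our $p$ functions
therefore span the same space as $|a_0|^2,\dots,|a_{p-1}|^2$. If no $a_r$
vanishes, it follows that the functions have independent differentials at
$\varepsilon\alpha$ for small $\varepsilon>0$. Being real analytic, they are
independent on an open dense set.
\end{proof}

\end{document}
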